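\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eac}{E_{\rm ac}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{Logarithmic bounds for optical-acoustical interaction in FPU-chains with alternating large masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For periodic FPU $\beta$-chains with alternating masses $1$ and $1/a$, Bruggeman and Verhulst argued that the optical and acoustical groups hardly interact if there are 4 or 8 particles. We prove a quantitative form of this for any number $2n$ of particles and any energy. If $\beta>0$, the acoustical energy of every solution satisfies $\Eac(t)\le C(\Eac(0)+a)\log^{2n}(2+|t|)$ for all times. If a bounded number of light particles is excited, the constant and the exponent do not depend on the length of the chain. If $\beta<0$ there is an explicit threshold for the energy of the light particles. Below it the interaction is negligible for exponentially long times. Above it a transfer of order one occurs.
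\end{abstract}

MSC classes: 37J25, 37J40, 34C20, 70H11, 70K70

\section{Introduction}

This paper is about the long-time exchange of energy between high and low frequencies in the alternating periodic FPU-chain. It takes up a problem left open by Bruggeman and Verhulst \cite{BV20}. The Hamiltonian is
\begin{equation}\label{H}
H=\sum_{j=1}^{2n}\Bigl(\frac{p_j^2}{2m_j}+V(q_{j+1}-q_j)\Bigr),\qquad V(x)=\frac12x^2+\frac\alpha3x^3+\frac\beta4x^4,
\end{equation}
with $n\ge2$, indices modulo $2n$, and masses $m_{2j+1}=1$, $m_{2j}=1/a$, where $0<a<1$. An $\alpha$-chain has $\alpha\ne0=\beta$, and a $\beta$-chain has $\beta\neq0=\alpha$. The linearised system has $n$ optical eigenvalues $2+O(a)$ and $n$ acoustical eigenvalues $O(a)$, one of which is zero \cite{BV19}. We write $\Eac$ for the part of the quadratic Hamiltonian $H_2$ that is carried by the acoustical modes.

We recall what is known. Significant interaction was found for $\alpha$-chains with $4n$ and $8n$ particles in \cite{BV20}, and for other lengths in \cite{V21,KV21}. For $\beta$-chains with 4 and 8 particles it is argued in \cite{BV20} that the excitation is parametric, with very narrow instability tongues, and is therefore negligible. This argument gives no bound and no time scale. The sequel \cite{V21} speaks of indications.

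Rigorous freezing of the exchange for exponentially long times was obtained by Galgani et al.\ \cite{GGMV}, and uniformly in $n$ by Bambusi and Giorgilli \cite{BG93}. Both results need a small total energy. Maiocchi \cite{M19} treats the thermodynamic limit, at low temperature and for most data with respect to the Gibbs measure. In these works the optical oscillations are nearly harmonic. Pelinovsky and Schneider \cite{PS20} let $a\to0$ with nearly unexcited light particles, on times $O(a^{-1/2})$. At large amplitude there are existence and linear stability results for breathers \cite{LSM97,Y11}.

Question 2 of \cite{BV20} asks whether optical modes can force an acoustical mode in a longer $\beta$-chain. The equations do contain forcing terms. Moreover, at finite amplitude the optical frequencies depend on the initial values and may satisfy many resonance relations. We bound the combined effect of all terms, without any nonresonance assumption. For $\beta>0$, every solution with $H\le E$ satisfies
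\begin{equation}\label{main}
\Eac(t)\le C(\beta,E,n)\,\bigl(\Eac(0)+a\bigr)\log^{2n}(2+|t|)\qquad\text{for all }t\in\R .
\end{equation}
So a purely optical state of any energy needs a time of at least $\exp(ca^{-1/(2n)})$ to pass a fixed amount of energy to the acoustical group. Theorem~\ref{hard} contains \eqref{main} and a version that is uniform in $n$. Theorem~\ref{soft} determines the amplitude up to which the interaction is negligible when $\beta<0$. For comparison, section~\ref{alpha} gives a short lower bound for $\alpha$-chains of any length.

The tools come from the theory of Nekhoroshev \cite{N77}. We use the resonant zones of P\"oschel \cite{P93}, confinement by convexity \cite{BGa86,L92}, and the trapping argument in the form of Guzzo, Chierchia and Benettin \cite{GCB16}. The treatment of the unexcited particles as one oscillator follows \cite{BG93,B96}. See \cite{KS} for a related theorem with transversal variables near an elliptic equilibrium. In our problem the acoustical variables are slow, they modulate the fast frequencies, and they have to be estimated together with the actions. The main point is that one suitable combination of the actions is conserved up to $O(a)$, although the actions themselves are only controlled to roughly $\sqrt a$.

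\section{Periodic FPU-chains with $2n$ particles}\label{general}

Throughout, $\eps=\sqrt a$, $\ell=\log(2+|t|)$, and $|\cdot|$ is the Euclidean (or Hermitian) norm. The letters $c,C$ denote positive constants that do not depend on $a$ or $t$. The three lemmas of this section are proved in the appendix.

\medskip\noindent{\bf Coordinates}

For $j$ modulo $n$ we put
\[
u_j=\tfrac12(q_{2j+2}-q_{2j}),\quad y_j=q_{2j+1}-\tfrac12(q_{2j}+q_{2j+2}),\quad z_j=p_{2j+1},\quad v_j=\eps(p_{2j}+\bar z_j),
\]
where $\bar z_j=\frac12(z_{j-1}+z_j)$. The variables $u,y$ are those of \cite{HW17,PS20}. We have $\sum u_j=0$ and
\begin{align}
H&=\sum_j\bigl(\tfrac12z_j^2+W(y_j,u_j)\bigr)+\tfrac12|v-\eps\bar z|^2,\label{H1}\\
W(y,u)&=u^2+y^2+\tfrac23\alpha u^3+2\alpha uy^2+\tfrac12\beta(u^4+6u^2y^2+y^4).\nonumber
\end{align}
The pairs $(y_j,z_j)$ are canonical. With $(Dv)_j=\frac12(v_{j+1}-v_j)$, the remaining equations are $\dot u=\eps D\,\partial_vH$ and $\dot v=-\eps D^T\partial_uH$.

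Let $A=|u|^2+\frac12|v|^2$. For small $a$ we have, uniformly in $n$,
\begin{equation}\label{EA}
\bigl|\sqrt{\Eac}-\sqrt A\bigr|\le C\eps\sqrt{H_2}.
\end{equation}
To see this, use $X=(z,\sqrt2y,v-\eps\bar z,\sqrt2u)$, so that $H_2=\frac12|X|^2$. The linearised system is $\dot X=(B_0+\eps B_1)X$, with skew-symmetric matrices of bounded norm. The matrix $B_0$ rotates the first two components with frequency $\sqrt2$ and annihilates the last two. Hence the acoustical spectral projection is within $O(\eps)$ of the projection on the last two components, which gives \eqref{EA}.

\medskip\noindent{\bf The light particles}

We call
\[
e_j=\tfrac12z_j^2+y_j^2+\tfrac12\beta y_j^4
\]
the energy of the $j$-th light particle. The \emph{well} is the region of periodic orbits of this oscillator. It is the whole plane if $\beta\ge0$, and the region $e<1/(2|\beta|)$, $|y|<|\beta|^{-1/2}$ if $\beta<0$. Let $h(I)$ be the energy as a function of the action, so $h'(0)=\sqrt2$. The orbit with amplitude $Y$ has period
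\[
2\sqrt2\int_0^{\pi/2}\bigl(1+\tfrac12\beta Y^2(1+\sin^2\phi)\bigr)^{-1/2}d\phi .
\]
Differentiation with respect to $Y^2$ shows that $\beta h''(I)>0$ in a $\beta$-chain, also at $I=0$.

For frozen $u$ there are analytic canonical coordinates $\zeta=(\xi,\eta)$, with $(y,z)=\Psi_u(\zeta)$, in which $\frac12z^2+W(y,u)$ is a function $h(I,u)$ of $I=\frac12(\xi^2+\eta^2)$ and $u$. They are written down in the appendix. We have $h(I,0)=h(I)$ and the classical identity $\partial_uh=\langle\partial_uW\rangle$, where the brackets denote the average over the orbit. Thus
\begin{align}
\partial_uh&=\alpha h(I)+O(|u|)&&\text{($\alpha$-chain)},\label{ha}\\
\partial_uh&=2u\bigl(1+3\beta\langle y^2\rangle+\beta u^2\bigr)&&\text{($\beta$-chain)}.\label{hb}
\end{align}
In a $\beta$-chain $h$ is even in $u$, and
\begin{equation}\label{kappa}
h(I,u)=h(I)+\kappa\,u^2+O(u^4),\qquad \kappa=\kappa(e)=1+3\beta\langle y^2\rangle .
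\end{equation}
Here the average is taken at $u=0$ and energy $e=h(I)$. If $\beta>0$, then \eqref{hb} gives $h(I,u)\ge h(I)+u^2$.

\medskip\noindent{\bf Separation of the two groups}

We work on a set
\[
Q=\{\,I_j\le\bar I,\ \ |u_j|\le\bar u\ \text{ for all }j,\quad |\zeta|^2+|u|^2+|v|^2\le B^2\,\}.
\]
If $\beta>0$ the numbers $\bar I,\bar u,B$ are arbitrary. Otherwise $\bar I$ is an action in the well and $\bar u$ is small enough. Let $Q_b$ be the complex Euclidean $b$-neighbourhood of $Q$. The first lemma is the usual construction of improved adiabatic invariants \cite{AKN}, with bounds that are uniform in $n$.

\begin{lemma}\label{adiab}
For small $a$ there are new coordinates, again called $(\zeta,u,v)$, with the same Poisson brackets and with $\sum u_j=0$, in which
\begin{equation}\label{H0}
H=H_0+aR,\qquad H_0=\sum_jh(I_j,u_j)+\tfrac12|v|^2 .
\end{equation}
The function $R$ is holomorphic on $Q_b$ with $|R|\le C$. The new coordinates are within $C\eps$ of $\bigl((\Psi_{u_j}^{-1}(y_j,z_j))_j,u,v\bigr)$. The constants depend only on $\alpha,\beta,\bar I,\bar u,B$.
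\end{lemma}

From now on $I_j,u,v$ and $A$ refer to the new coordinates, while $e_j$ and $\Eac$ keep their meaning. On $Q$ we have
\begin{equation}\label{compare}
\bigl|\sqrt{\Eac}-\sqrt A\bigr|\le C\eps,\qquad \sum_j\bigl(e_j-h(I_j)\bigr)^2\le C(a+A).
\end{equation}
In the slow time $\tau=\eps t$, Cauchy estimates for $R$ give
\begin{equation}\label{slow}
u'=Dv+O(a),\qquad v'=-D^T\bigl(\partial_uh(I_j,u_j)\bigr)_j+O(a),\qquad I'=O(\eps).
\end{equation}

\medskip\noindent{\bf Resonances in $\beta$-chains}

Choose a set $S$ of $d$ light particles, $0\le d\le n$. The other light particles will be treated as one oscillator. Put
\[
\nu=\min(d+1,n),\qquad J=\Bigl((I_j)_{j\in S},\ \sum_{j\notin S}I_j\Bigr)\in\R^\nu ,
\]
where the last entry is omitted if $d=n$. Let $I^\circ_j\in[0,\bar I]$ be reference actions, with $I_j^\circ=0$ for $j\notin S$. Their frequency vector is $\Omega^\circ=((h'(I_j^\circ))_{j\in S},\sqrt2)\in\R^\nu$, with the same convention. For a subspace $L\subset\R^\nu$, the orthogonal projection of $\omega$ on $L$ is written $\omega_L$.

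\begin{lemma}\label{nf}
For a $\beta$-chain there are constants $M_0,\rho_0,c_0,C$, depending only on $\beta,\bar I,\bar u,B,\nu$, with the following property. Let $K\ge1$ be an integer, let $\eps\le\rho\le\rho_0$, and let $L\subset\R^\nu$ be a subspace. Suppose that $\Omega\in L^\perp$ satisfies
\[
|\Omega-\Omega^\circ|\le\rho,\qquad |k\cdot\Omega|\ge M_0K\rho\quad\text{for }k\in\Z^\nu\setminus L,\ |k|\le K .
\]
Suppose that during a time interval of length at most $e^{c_0K}$ a solution stays in
\[
G=\{\,x\in Q:\ \max_j|I_j-I_j^\circ|\le\rho,\ \ A\le\rho\,\}.
\]
Then the change $\Delta J$ of $J$ between any two times of the interval satisfies
\begin{equation}\label{cons}
|\Omega\cdot\Delta J|\le Ca,\qquad |\Delta J-(\Delta J)_L|\le Ca/\rho .
\end{equation}
\end{lemma}

Note that $G$ allows acoustical energies up to $\rho$, and not only up to $\rho^2$. This is possible because $h$ is even in $u$. It will be needed for $\beta<0$.

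The space $L$ is chosen as in \cite{P93,GCB16}. Fix $r>0$, $M\ge2$ and $K$. A \emph{resonance space} is a subspace $L\subset\R^\nu$ spanned by integer vectors of length at most $K$, the space $\{0\}$ included. Let $|L|$ be the covolume of $L\cap\Z^\nu$ in $L$, with $|\{0\}|=1$. Then $1\le|L|\le K^{\dim L}$. The \emph{zone} of $L$ is
\[
Z_L=\{\omega:|\omega_L|<\delta_L\},\qquad \delta_L=r(MK)^{\dim L}/|L| ,
\]
and we call $\dim L$ its dimension. We have $r\le\delta_L\le r(MK)^{\dim L}$.

Let $\mult(\omega)$ be the least $m\ge0$ such that $\omega$ lies in no zone of dimension $m+1$. Then $\omega$ lies in a zone of each dimension up to $\mult(\omega)$. If $|\omega|\ge r(MK)^\nu$, then $\mult(\omega)\le\nu-1$.

\begin{lemma}\label{geo}
Let $\omega\in Z_L$ with $\dim L=\mult(\omega)$.

(i) For $k\in\Z^\nu\setminus L$ with $|k|\le K$ we have $|k\cdot(\omega-\omega_L)|\ge(M-1)K\delta_L$.

(ii) If $|\omega'-\omega|\le\Lambda\delta_L$ and $M>3(1+\Lambda)$, then $\omega'\notin Z_{L'}$ for every resonance space $L'\neq L$ of the same dimension.
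\end{lemma}

\section{Periodic FPU $\alpha$-chain with $2n$ particles}\label{alpha}

By \eqref{ha}, a light particle with energy $e$ exerts a mean force of size $|\alpha|e$ on its heavy neighbours. The external forcing found in \cite{BV20,V21,KV21} is the difference of these forces on the two sides of a heavy particle. Ordinary averaging therefore gives a lower bound for every length. It shows how large a significant interaction is.

\begin{proposition}\label{propa}
Let $\alpha\ne0=\beta$ and $E>0$. There are $\tau_0,c,C>0$, depending only on $\alpha$ and $E$, such that every solution with $\sum e_j(0)\le E$ and $\mu=a+\Eac(0)\le c$ satisfies
\[
\Eac(\tau_0/\sqrt a)\ge c\sum_j\bigl(e_{j+1}(0)-e_j(0)\bigr)^2-C\mu .
\]
\end{proposition}

\begin{proof}
Put $x=(u,v)$ and $f=\alpha D^Te(0)$, so $|f|\le|\alpha|E$. Take $\bar I$ and $B$ large in terms of $E$. By \eqref{ha}, \eqref{compare} and \eqref{slow} we have $x'=(0,-f)+O(|x|+\sqrt\mu)$ for $0\le\tau\le1$, as long as the solution is in $Q$. Gronwall's inequality gives
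\[
|x(\tau)|\le C(\tau|f|+\sqrt\mu),\qquad |v(\tau)+\tau f|\le C(\tau^2|f|+\sqrt\mu).
\]
For small $\tau_0$ and $\mu$ the solution thus stays in $Q$ up to $\tau_0$, and $|v(\tau_0)|\ge\frac12\tau_0|f|-C\sqrt\mu$. Now apply \eqref{compare}.
\end{proof}

\section{Periodic FPU $\beta$-chain with $2n$ particles, $\beta>0$}

We measure the interaction by
\[
\Delta(t)=\Eac(t)+\sum_{j=1}^n\bigl(e_j(t)-e_j(0)\bigr)^2 .
\]

\begin{theorem}\label{hard}
Let $\beta>0=\alpha$, $E>0$ and $d\ge0$. There are $c,C>0$, depending only on $\beta,E,d$, with the following property. Take any $n\ge\max(2,d)$, any $a\in(0,1)$, any set $S$ of $d$ light particles, and any solution with $H\le E$. Put $\nu=\min(d+1,n)$ and
\[
\mu=a+\Eac(0)+\sum_{j\notin S}e_j(0)^2 .
\]
Then
\begin{align}
\Delta(t)&\le C\mu\log^{2\nu-2}(2+|t|)&&\text{if }\ \mu\log^{2\nu}(2+|t|)\le c,\label{est1}\\
\Delta(t)&\le C\mu\log^{2\nu}(2+|t|)&&\text{for all }t\in\R.\label{est2}
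\end{align}
\end{theorem}

\begin{proof}
We have $\Eac\le H$ and $\sum e_j\le H$, so $\Delta\le E+2E^2$ at all times. This gives \eqref{est2} when $\mu\ell^{2\nu}>c$. It remains to prove \eqref{est1}. We may take $c$ small, and then $a$ is small too.

Since $h(I,u)\ge\sqrt2I+u^2$, we can choose $\bar I,\bar u,B$ in terms of $\beta$ and $E$ such that the whole solution lies in $Q$.

\emph{Choice of the resonance.} Fix $t$. Put $r=\sqrt\mu\ge\eps$ and $K=\lceil\ell/c_0\rceil$, so that $|t|\le e^{c_0K}$ and $K\le C\ell$. The constant $M$ is fixed below. After that we choose $c$, which makes $r(MK)^\nu$ as small as we wish.

Take $I_j^\circ=I_j(0)$ for $j\in S$. As $|\Omega^\circ|\ge\sqrt2$, the vector $\Omega^\circ$ lies in a zone $Z_L$ with $\dim L=\mult(\Omega^\circ)\le\nu-1$. Write $\delta=\delta_L$, so that
\begin{equation}\label{delta}
\mu\le\delta^2\le\mu(MK)^{2\nu-2}.
\end{equation}
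Let $\Omega=\Omega^\circ-\Omega^\circ_L$. If $d<n$, we multiply this vector by the factor $1+O(\delta)$ that makes its last entry equal to $\sqrt2$. In both cases $\Omega\in L^\perp$. By Lemma~\ref{geo}(i),
\[
|\Omega-\Omega^\circ|\le C_1\delta,\qquad|k\cdot\Omega|\ge\tfrac12(M-1)K\delta\quad(k\in\Z^\nu\setminus L,\ |k|\le K),
\]
where $C_1\ge1$ does not depend on $M$. Hence Lemma~\ref{nf} applies with $\rho=C_2\delta$ for any $C_2\ge C_1$, provided $M\ge2M_0C_2+1$.

\emph{A Lyapunov function.} Write $\Omega\cdot J=\sum_j\lambda_jI_j$ and put
\[
F=H_0-\sum_j\bigl(h(I_j^\circ)+\lambda_j(I_j-I_j^\circ)\bigr).
\]
For $j\notin S$ we have $\lambda_j=\sqrt2=h'(I_j^\circ)$ exactly. So $\sum_j(\lambda_j-h'(I^\circ_j))^2\le C_1^2\delta^2$, whatever the value of $n$. Let $\gamma>0$ be the minimum of $h''$ on $[0,\bar I]$. From $h(I,u)\ge h(I)+u^2$ we get
\begin{equation}\label{lower}
F\ge A+\tfrac12\gamma|I-I^\circ|^2-C_1\delta|I-I^\circ| .
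\end{equation}
At time $0$, \eqref{kappa} and \eqref{compare} give
\[
F\le C\Bigl(A+\sum_{j\notin S}I_j^2\Bigr)\le C\mu .
\]
By conservation of $H$, the function $H_0$ varies by $O(a)$. By \eqref{cons}, so does $\Omega\cdot J$ while the solution stays in $G$. Thus $F\le C\delta^2$ at time $0$ and for as long as the solution stays in $G$, up to time $t$. At these times \eqref{lower} yields
\begin{equation}\label{confine}
A+|I-I^\circ|^2\le C_3\delta^2 ,
\end{equation}
where $C_3$ does not depend on $C_2$ or $M$.

\emph{Confinement.} Choose $C_2=\max(C_1,2\sqrt{C_3})$, then $M$, and then $c$ so small that $\rho\le\min(1,\rho_0)$. Inequality \eqref{confine} now implies $|I-I^\circ|\le\rho/2$ and $A\le\rho/4$. So the solution starts in $G$ and cannot leave $G$ between times $0$ and $t$. Hence \eqref{confine} holds at both times, and \eqref{compare} and \eqref{delta} give \eqref{est1}.
\end{proof}

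\noindent{\bf General initial conditions}

With $d=n$ the sum in $\mu$ is empty and we obtain \eqref{main}. Suppose that $\Eac(0)=O(a)$. This holds for purely optical data, and also if the heavy particles start at rest in their equilibrium positions. Then
\[
\Eac(t)=O(a^{1/n})\qquad\text{for }|t|\le\exp\bigl(ca^{-1/(2n)}\bigr).
\]
On any time scale that is a power of $1/a$ we have $\Eac=O(a\log^{2n-2}(1/a))$. By time reversal, \eqref{main} also limits how fast the acoustical group can lose its energy.

\medskip\noindent{\bf Long chains}

Suppose that $d$ light particles are excited, at arbitrary places and with arbitrary amplitudes, and that all other particles are at rest in equilibrium. Then $\mu=O(a)$. The excitation stays in place for a time $\exp(ca^{-1/(2d+2)})$, however long the chain is.

The choice $d=0$ gives $\Delta(t)\le C\mu$ for $|t|\le\exp(c\mu^{-1/2})$ when $\mu$ is small. This covers small total energy, which is the regime of \cite{BG93}. It also covers any bounded optical energy that is spread thinly over a long chain.

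\section{Periodic FPU $\beta$-chain with $2n$ particles, $\beta<0$}

Here the stiffness $\kappa(e)$ in \eqref{kappa} changes sign. Let $\mathbf K(m)$ and $\mathbf E(m)$ be the complete elliptic integrals with parameter $m\in[0,1)$, and put $\varphi=1-\mathbf E/\mathbf K$. The orbits in the well are $y=Y\operatorname{sn}(\sqrt{2/(1+m)}\,t\,|\,m)$, with $|\beta|Y^2=2m/(1+m)$. Using $\langle\operatorname{sn}^2\rangle=\varphi/m$ we find
\[
|\beta|e=\frac{2m}{(1+m)^2},\qquad \kappa=\frac{1+m-6\varphi(m)}{1+m}.
\]
The standard formulas for the derivatives of $\mathbf K$ and $\mathbf E$ give
\[
\varphi'=\frac12+\frac{(\varphi-m)^2}{2m(1-m)}\ge\frac12 .
\]
So $1+m-6\varphi$ decreases strictly from $1$ to $-4$. Hence $\kappa(e)>0$ for $e<e_c$ and $\kappa(e)<0$ for $e>e_c$, where
\begin{equation}\label{ec}
e_c=\frac{2m_c}{|\beta|(1+m_c)^2},\qquad 6\,\mathbf E(m_c)=(5-m_c)\,\mathbf K(m_c).
\end{equation}
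One has $m_c\approx0.45$ and $|\beta|e_c\approx0.43$. The well ends at $|\beta|e=\frac12$.

\begin{theorem}\label{soft}
Let $\beta<0=\alpha$, $n\ge2$ and $\bar e\in[0,1/(2|\beta|))^n$. Consider the quadratic form
\[
\mathcal K(u)=\sum_j\kappa(\bar e_j)\,u_j^2\qquad\text{on }\ \sum_ju_j=0 .
\]
There are $c,C>0$, depending only on $\beta,n,\bar e$, such that the following holds for solutions whose light particles start in the well.

(a) Suppose that $\mathcal K$ is positive definite. If $|e(0)-\bar e|\le c$ and $\mu=a+\Eac(0)$, then
\[
\Delta(t)\le C\mu\log^{2n-2}(2+|t|)\qquad\text{if }\ \mu\log^{4n-4}(2+|t|)\le c .
\]

(b) Suppose that $\mathcal K$ takes a negative value. For every $a\le c$ there is a solution with $|e(0)-\bar e|\le C\sqrt a$ and $\Eac(0)\le Ca$, such that $\Eac(t)\ge c$ for some $0<t\le Ca^{-1/2}\log(1/a)$.

In particular, (a) applies if all $\bar e_j<e_c$, and (b) applies if at least two of the $\bar e_j$ exceed $e_c$.
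\end{theorem}

The function $F$ of the previous section is now indefinite, because $h$ is concave. Conservation of $F$ would allow the acoustical energy and the deviation of the actions to grow together. So we first confine the actions by another argument.

\begin{proof}
Let $\hat I$ be the vector of actions belonging to $\bar e$. Choose $\bar I>\max\hat I_j$ in the well and $B$ large. Take $d=n$, so that $J=I$.

(a) On $[0,\bar I]$ we have $\gamma\le-h''\le\Gamma$ and $h'\ge\gamma$, with positive constants $\gamma,\Gamma$. Put $\omega(I)=(h'(I_j))_j$. Let $U$ be the intersection of $[0,\infty)^n$ with a closed ball around $\hat I$. We take the ball so small that $\max I_j<\bar I$ on $U$, and that the forms $\sum\kappa(h(I_j))u_j^2$ are uniformly positive definite on $\sum u_j=0$ for $I\in U$.

Fix $t$, and put $r=\sqrt\mu$ and $K=\lceil\ell/c_0\rceil$. Once $M$ is fixed, the choice of $c$ makes $r(MK)^{2n-2}$ as small as we wish. The same then holds for $r(MK)^n$.

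Initially $A\le Cr^2<r$, and $I$ is inside the ball. Let $T$ be the largest interval between $0$ and $t$ that contains $0$ and on which $I\in U$ and $A\le r$. Choose $t_*\in T$ at which $\mult(\omega(I))$ is \emph{minimal}, and put $I^\circ=I(t_*)$. Let $Z_L$ be a zone of that dimension containing $\Omega^\circ=\omega(I^\circ)$. Then $\dim L\le n-1$. Put
\[
\delta=\delta_L,\qquad\Omega=\Omega^\circ-\Omega_L^\circ,\qquad\rho=C_1\delta,
\]
with $C_1\ge1$ to be fixed. Take $M>3(1+\Gamma C_1)$ with $M\ge M_0C_1+1$. By Lemma~\ref{geo}(i), Lemma~\ref{nf} applies. Also $A\le r\le\rho$ on $T$.

\emph{The actions are trapped.} Follow the solution from $t_*$, in either direction within $T$, as long as $|I-I^\circ|\le\rho$. It is then in $G$, and $|\omega(I)-\Omega^\circ|\le\Gamma C_1\delta$. By the minimality at $t_*$, the vector $\omega(I)$ lies in some zone of dimension $\dim L$. By Lemma~\ref{geo}(ii) this zone is $Z_L$. Hence $|(\omega(I)-\Omega^\circ)_L|\le2\delta$.

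Split $I-I^\circ$ along $L$ and $L^\perp$, and use \eqref{cons} together with $a/\rho\le\delta$. This gives
\[
\gamma|I-I^\circ|^2\le\bigl|(I-I^\circ)\cdot(\omega(I)-\Omega^\circ)\bigr|\le(2+C\Gamma)\,\delta\,|I-I^\circ| ,
\]
where $C$ is the constant of Lemma~\ref{nf}. With $C_1\ge2(2+C\Gamma)/\gamma$ we get $|I-I^\circ|\le\rho/2$. So this inequality holds on all of $T$.

\emph{The acoustical energy.} Consider
\[
H_0-\sum_jh(I_j)=H_0-\Omega\cdot I-\Bigl(\sum_jh(I_j)-\Omega\cdot I\Bigr).
\]
On $T$ the first two terms on the right vary by $O(a)$. The term in brackets varies by $O(\rho^2)$, since its gradient $\omega(I)-\Omega$ is $O(\rho)$ for $|I-I^\circ|\le\rho$. By \eqref{kappa} and the choice of $U$, the left-hand side lies between two positive constant multiples of $A$. Therefore, on $T$,
\[
A+|I-I(0)|^2\le C\delta^2\le Cr^2(MK)^{2n-2}.
\]
For small $c$ the right-hand side is at most $r/2$, and $I$ stays inside the ball. So $T$ reaches $t$, and (a) follows from \eqref{compare}.

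(b) Start with $I(0)=\hat I$. By \eqref{hb} and \eqref{slow}, for small $x=(u,v)$ and small $\eps\tau$ we have
\[
x'=\mathcal Ax+O\bigl(a+\eps\tau|x|+|x|^3\bigr),\qquad\mathcal A(u,v)=\bigl(Dv,\,-2D^T(\kappa(\bar e_j)u_j)_j\bigr).
\]
The matrix $DD^T$ is positive definite on $\sum u_j=0$, and $\mathcal K$ takes a negative value there. So $DD^T\operatorname{diag}(\kappa(\bar e_j))$ has a negative eigenvalue on this space, and $\mathcal A$ has a positive one.

Choose $\lambda>0$ such that $\mathcal A-\lambda/2$ has a positive eigenvalue and no eigenvalue on the imaginary axis. By Lyapunov's construction there is a quadratic form $P$, positive at some point $x_0$, whose derivative along $x'=\mathcal Ax$ is at least $\lambda P+|x|^2$. For the full system it follows that $P'\ge\lambda P$ as long as $C_1a\le|x|\le c_1$ and $\eps\tau\le c_1$, with suitable constants $c_1,C_1$.

Take $x(0)=\eps x_0$. Then $P\ge aP(x_0)e^{\lambda\tau}$, which keeps $|x|$ above a constant multiple of $\eps$, and hence above $C_1a$. So $|x|$ reaches $c_1$ at some $\tau\le C\log(1/a)$. For small $a$ the condition $\eps\tau\le c_1$ holds up to that time. Now (b) follows from \eqref{compare}.
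\end{proof}

\section{Conclusions}

For a given number of particles, and data with $\Eac(0)=O(a)$, the time needed for a transfer of order one is as follows.
\begin{center}
\begin{tabular}{l|l|l}
chain & light particles & time\\ \hline
$\alpha\neq0$ & unequal energies & $O(a^{-1/2})$\\
$\beta>0$ & any energies & at least $\exp(ca^{-1/(2n)})$\\
$\beta<0$ & all energies below $e_c$ & at least $\exp(ca^{-1/(4n-4)})$\\
$\beta<0$ & two energies above $e_c$ & $O(a^{-1/2}\log(1/a))$ for suitable data
\end{tabular}
\end{center}

This answers Question 2 of \cite{BV20} in terms of energy. For $\beta>0$, whatever forcing terms are present, the energy they supply to the acoustical group from purely optical data is $O(a\log^{2n}(2+|t|))$. For $\beta<0$, the conclusion of \cite{BV20} near the origin extends up to the energy \eqref{ec} and fails beyond it. The failure comes from the mean of the parametric term, so the width of the instability tongues plays no part in it.

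Two questions remain open.
\begin{enumerate}
\item Is the growth in time real? We prove only upper bounds for $\beta>0$, and we do not claim that the powers of the logarithm are optimal.
\item What happens at a fixed energy per particle as $n\to\infty$? The constants in Theorem~\ref{hard} depend on the total energy and on $d$, so the theorem does not cover this limit.
\end{enumerate}

\section{Appendix}

\noindent{\bf The maps $\Psi_u$}

For the $\alpha$-chain put $\varpi=\sqrt{2+4\alpha u}$ and $\Psi_u(\zeta)=(\xi/\sqrt\varpi,\sqrt\varpi\,\eta)$. Then $h(I,u)=\varpi I+u^2+\frac23\alpha u^3$.

For the $\beta$-chain, $\Psi_0$ is the Cartesian form of the action-angle map. We recall why it is analytic at the origin. The period is analytic in $e$, so $I$ is an analytic function on the well. Its Hamiltonian flow $\phi_\theta$ is $2\pi$-periodic. Put
\[
\psi=\frac1{2\pi}\int_0^{2\pi}e^{i\theta}\,y\circ\phi_\theta\,d\theta,\qquad\text{so that }\ \psi\circ\phi_\theta=e^{-i\theta}\psi .
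\]
On the half-axis $y>0$, $z=0$ we have $\psi>0$, since $y\circ\phi_\theta$ is there even in $\theta$ and decreasing on $[0,\pi]$. The linear part of $\psi$ at the origin is $\frac12(y+iz/\sqrt2)$. So $\psi$ is a local coordinate in which $I$ is rotation invariant, and $I/|\psi|^2$ is analytic and positive. Therefore
\[
\xi+i\eta=\psi\sqrt{2I/|\psi|^2}=\sqrt{2I}\,e^{-i\theta}
\]
defines analytic canonical coordinates on the well. Here $\theta$ is the angle variable counted from the half-axis.

Write $\Psi_0=(y_0,z_0)$ and $s=1+3\beta u^2$. The map
\[
\Psi_u(\zeta)=\bigl(s^{1/2}y_0(s^{-3/4}\zeta),\ s\,z_0(s^{-3/4}\zeta)\bigr)
\]
preserves area, and it gives $h(I,u)=s^2h(s^{-3/2}I)+u^2+\frac12\beta u^4$. For both chains $y$ is even and $z$ is odd in $\eta$.

\medskip\noindent{\bf Proof of Lemma~\ref{adiab}}

For fixed $u$ the form $z\,dy-\eta\,d\xi$ is closed. Let $\Sigma(\zeta,u)$ be its primitive that vanishes at $\zeta=0$. With $u$ variable we have
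\[
z\,dy=\eta\,d\xi+d\Sigma+w\,du,\qquad w=z\,\partial_uy-\partial_u\Sigma .
\]
Both $\Sigma$ and $w$ are odd in $\eta$. Put $w_j=w(\zeta_j,u_j)$. Since $u=D(q_{2j})_j$, the passage to $\zeta$ is canonical if we take $v+\eps D^Tw$ as the new $v$. Then \eqref{H1} becomes
\[
H=H_0-\eps\,v\cdot N+\tfrac12a\,N\cdot N,\qquad N=D^Tw+\bar z .
\]
We have $v\cdot N=\sum f_j$, where $f_j=(Dv)_jw_j+\frac12(v_j+v_{j+1})z_j$. This function is odd in $\eta_j$, so its average under the flow $\phi^j_\theta$ of $I_j$ vanishes. Put
\[
\chi=\sum_j\frac1{2\pi\,\partial_Ih(I_j,u_j)}\int_0^{2\pi}\theta\,f_j\circ\phi^j_\theta\,d\theta .
\]
Integration by parts shows that the $\zeta$-part of the bracket $\{\chi,H_0\}$ equals $v\cdot N$. The $(u,v)$-part carries a factor $\eps$.

All functions of one particle that occur here are holomorphic and bounded on a fixed rotation invariant complex neighbourhood of $\{I\le\bar I,|u|\le\bar u\}$. There $w$ and $z$ are $O(|\zeta|)$, and $h$ is $O(|\zeta|^2+|u|^2)$. So $H_0$, $N$ and $\chi$ are bounded on $Q_{3b}$ for some $b>0$, uniformly in $n$. For $\chi$ this uses the Cauchy--Schwarz inequality. By Cauchy estimates, their derivatives of order at most two are bounded in operator norm on $Q_{2b}$.

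Let $\Phi$ be the time-$\eps$ flow of $-\chi$. It moves points by $O(\eps)$ and preserves $\sum u_j$. By Taylor's formula, on $Q_b$,
\[
H\circ\Phi=H_0-\eps\,v\cdot N+\eps\{\chi,H_0\}+O(a)=H_0+O(a).
\]
This proves the lemma. \qed

\medskip\noindent{\bf Proof of Lemma~\ref{nf}}

\emph{Domains.} We may assume $\rho_0\le1$. For those $j\in S$ with $I_j^\circ\ge4\rho$ we use action-angle variables $(I_j,\theta_j)$. For all other $j$ we keep $\zeta_j$. On tangent vectors we use the norm
\[
\max\Bigl\{\frac{\max_j|\dot I_j|}\rho,\ \ \max_j|\dot\theta_j|,\ \ \frac{\max_j|\dot\zeta_j|}{\sqrt\rho},\ \ |\dot\zeta|,\ \ \frac{|(\dot u,\dot v)|}{\sqrt\rho}\Bigr\}.
\]
Let $\mathcal D_s$ be the complex $s$-neighbourhood of $G$ in this norm. Fix $s_0\le\frac14$ so small that $\mathcal D_{4s_0}$ is mapped into $Q_{b/4}$. This is possible independently of $\rho$ and $n$, because at most $\nu$ particles have action-angle variables. On $\mathcal D_{4s_0}$ we have $|I_j-I_j^\circ|\le C\rho$ for all $j$, and $|u|+|v|\le C\sqrt\rho$. The Cartesian variables satisfy $|\zeta_j|\le C\sqrt\rho$ and $|\zeta|\le C$.

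\emph{Norms.} The components of $J$ generate an action of a $\nu$-torus that preserves $\mathcal D_s$. Decompose functions as $f=\sum_{k\in\Z^\nu}f_k$, with $\{f_k,\lambda\cdot J\}=i(k\cdot\lambda)f_k$. Choose $\sigma>0$ such that torus angles with imaginary part of length at most $2\sigma$ map $Q_{b/2}$ into $Q_b$. Then $R_k$ and its gradient are $O(e^{-2\sigma|k|})$ on $Q_{b/4}$.

Let $X_f$ be the Hamiltonian vector field of $f$, measured in the norm above. Put
\[
[f]_s=\sum_ke^{\sigma|k|}\sup_{\mathcal D_s}\|X_{f_k}\|,\qquad\|f\|_s=[f]_s+\frac1\rho\sum_ke^{\sigma|k|}\sup_{\mathcal D_s}|f_k| .
\]
The bracket $\{f_k,\chi_l\}$ is a harmonic of index $k+l$. Up to sign it is the derivative of $\chi_l$ along $X_{f_k}$, and its vector field is the commutator of the two vector fields. Cauchy estimates therefore give
\[
\|\{f,\chi\}\|_{s-\vartheta}\le2\vartheta^{-1}[f]_s\|\chi\|_s .
\]
Write $\mathcal Lf=\{f,\chi\}$. Applying this $m$ times with $\vartheta/m$ in place of $\vartheta$, we get
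\begin{equation}\label{lie}
\frac1{m!}\|\mathcal L^mf\|_{s-\vartheta}\le\Bigl(\frac{2e\|\chi\|_s}\vartheta\Bigr)^m[f]_s\qquad(m\ge1).
\end{equation}

Write $H=\Omega\cdot J+g+aR$, where $g=H_0-\Omega\cdot J$ is invariant under the torus. The field $X_g$ rotates the $j$-th oscillator with angular velocity
\[
\partial_Ih(I_j,u_j)-h'(I_j^\circ)+O(\rho)=O(\rho+|u_j|^2)=O(\rho),
\]
because $h$ is even in $u$. Its $(u,v)$-component is $O(\eps\sqrt\rho)$, by \eqref{hb}. The field $X_{aR_k}$ has $\theta$-components $O(a\rho^{-1/2}e^{-2\sigma|k|})$, and its other components are $O(ae^{-2\sigma|k|})$. Since $\eps\le\rho$, there is a constant $C_0$ with
\[
[g]_{4s_0}\le C_0\rho,\qquad\|aR\|_{4s_0}\le C_0a/\rho\le C_0\rho .
\]

\emph{Iteration.} Put $M_0=20eC_0/s_0$, $\vartheta=2s_0/K$ and $\mathcal N=\{k\in\Z^\nu\setminus L:|k|\le K\}$. We claim that after $i\le K$ canonical transformations the Hamiltonian on $\mathcal D_{4s_0-i\vartheta}$ is
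\[
\Omega\cdot J+g+Z^{(i)}+f^{(i)},\qquad\|f^{(i)}\|\le2^{-i}C_0a/\rho,\qquad\|Z^{(i)}\|\le2(1-2^{-i})C_0a/\rho ,
\]
where $Z^{(i)}$ has no harmonics in $\mathcal N$. This holds for $i=0$ with $Z^{(0)}=0$ and $f^{(0)}=aR$.

For the induction step we drop the index $i$. Let $f^{\mathcal N}$ be the part of $f$ with harmonics in $\mathcal N$, and put $\chi=\sum_{k\in\mathcal N}f_k/(\mathrm i\,k\cdot\Omega)$. This function is real at real points, and
\[
\mathcal L(\Omega\cdot J)=-f^{\mathcal N},\qquad\|\chi\|\le\frac{\|f\|}{M_0K\rho},\qquad x:=\frac{2e\|\chi\|}\vartheta\le\frac{\|f\|}{20C_0\rho}\le\frac1{20}.
\]
The time-one flow of $\chi$ is thus defined on the next domain. It transforms the Hamiltonian into the same form, with
\[
Z^+=Z+f-f^{\mathcal N},\qquad f^+=\sum_{m\ge1}\frac{\mathcal L^m(g+Z+f)}{m!}-\sum_{m\ge1}\frac{\mathcal L^mf^{\mathcal N}}{(m+1)!}.
\]
By \eqref{lie},
\[
\|f^+\|\le2x\bigl([g]+[Z]+2[f]\bigr)\le10\,x\,C_0\rho\le\tfrac12\|f\| .
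\]
This proves the claim. The total displacement is at most $\sum_i\|\chi^{(i)}\|\le2C_0/M_0<s_0$. So every point of $G$ corresponds to a real point of $\mathcal D_{s_0}$ in the final coordinates.

\emph{Conservation.} Let $\lambda\in L^\perp$. In the final coordinates the harmonics in $L$ commute with $\lambda\cdot J$, and the other harmonics of $Z^{(K)}$ have $|k|>K$. Hence
\[
\Bigl|\frac d{dt}\lambda\cdot J\Bigr|\le C|\lambda|\rho\bigl(e^{-\sigma K/2}\|Z^{(K)}\|+\|f^{(K)}\|\bigr)\le C|\lambda|\,a\,e^{-c_0K},
\]
with $c_0=\min(\sigma/2,\log2)$. Over the time interval this gives a change of $O(|\lambda|a)$.

It remains to compare $\lambda\cdot J$ in the original and the final coordinates. The flow of $\chi^{(i)}$ changes it by at most
\[
\sup|\{\lambda\cdot J,\chi^{(i)}\}|\le C|\lambda|\rho\|\chi^{(i)}\| ,
\]
and the sum of these terms is $O(|\lambda|a/\rho)$. This gives the second estimate in \eqref{cons}.

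For $\lambda=\Omega$ the small divisors cancel, since the bracket equals $-f^{\mathcal N}$. The change in step $i$ is then at most $\rho\|f^{(i)}\|$, and the sum is at most $2C_0a$. This gives the first estimate in \eqref{cons}. \qed

\medskip\noindent{\bf Proof of Lemma~\ref{geo}}

Let $L_1$ be any resonance space of dimension $\mult(\omega)$, and let $k\in\Z^\nu\setminus L_1$ with $|k|\le K$. Put $L_2=L_1+\R k$ and $k^\perp=k-k_{L_1}$. Then $|L_2|\le|L_1|\,|k^\perp|$, so $|k^\perp|\delta_{L_2}\ge MK\delta_{L_1}$. Since $\omega\notin Z_{L_2}$,
\[
\delta_{L_2}\le|\omega_{L_2}|\le|\omega_{L_1}|+\frac{|k\cdot(\omega-\omega_{L_1})|}{|k^\perp|}.
\]
It follows that
\begin{equation}\label{basic}
|k\cdot(\omega-\omega_{L_1})|\ge K\bigl(M\delta_{L_1}-|\omega_{L_1}|\bigr).
\end{equation}
With $L_1=L$ this gives (i).

For (ii), suppose that $\omega'\in Z_{L'}$, and put $\delta=\max(\delta_L,\delta_{L'})$. Then both $|\omega_L|$ and $|\omega_{L'}|$ are at most $(1+\Lambda)\delta$. Let $L_1$ be one of the spaces $L,L'$ for which $\delta_{L_1}=\delta$. The other space contains an integer vector $k\notin L_1$ with $|k|\le K$, and for this vector $|k\cdot\omega|\le K(1+\Lambda)\delta$. But \eqref{basic} gives $|k\cdot\omega|\ge K(M-2(1+\Lambda))\delta$. This contradicts $M>3(1+\Lambda)$. \qed

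\begin{thebibliography}{99}

\bibitem{AKN} V.I. Arnold, V.V. Kozlov and A.I. Neishtadt, {\em Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer (2006).

\bibitem{B96} D. Bambusi, {\em Exponential stability of breathers in Hamiltonian networks of weakly coupled oscillators}, Nonlinearity 9, pp. 433--457 (1996).

\bibitem{BG93} D. Bambusi and A. Giorgilli, {\em Exponential stability of states close to resonance in infinite-dimensional Hamiltonian systems}, J. Stat. Phys. 71, pp. 569--606 (1993).

\bibitem{BGa86} G. Benettin and G. Gallavotti, {\em Stability of motions near resonances in quasi-integrable Hamiltonian systems}, J. Stat. Phys. 44, pp. 293--338 (1986).

\bibitem{BV19} R. Bruggeman and F. Verhulst, {\em Near-integrability and recurrence in FPU chains with alternating masses}, J. Nonlinear Science 29, pp. 183--206 (2019).

\bibitem{BV20} R. Bruggeman and F. Verhulst, {\em Optical-acoustical interaction in FPU-chains with alternating large masses (plus appendix)}, arXiv:2004.03876 (2020).

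\bibitem{GGMV} L. Galgani, A. Giorgilli, A. Martinoli and S. Vanzini, {\em On the problem of energy equipartition for large systems of the Fermi-Pasta-Ulam type: analytical and numerical estimates}, Physica D 59, pp. 334--348 (1992).

\bibitem{GCB16} M. Guzzo, L. Chierchia and G. Benettin, {\em The steep Nekhoroshev's theorem}, Commun. Math. Phys. 342, pp. 569--601 (2016).

\bibitem{HW17} A. Hoffman and J.D. Wright, {\em Nanopteron solutions of diatomic Fermi-Pasta-Ulam-Tsingou lattices with small mass-ratio}, Physica D 358, pp. 33--59 (2017).

\bibitem{KV21} W. van der Kallen and F. Verhulst, {\em Explorations for alternating FPU-chains with large mass}, Int. J. Non-Linear Mech. 137, 103809 (2021).

\bibitem{KS} M. Kunze and D. Stuart, {\em Nekhoroshev type stability results for Hamiltonian systems with an additional transversal component}, arXiv:1111.4306 (2011).

\bibitem{LSM97} R. Livi, M. Spicci and R.S. MacKay, {\em Breathers on a diatomic FPU chain}, Nonlinearity 10, pp. 1421--1434 (1997).

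\bibitem{L92} P. Lochak, {\em Canonical perturbation theory via simultaneous approximation}, Russian Math. Surveys 47(6), pp. 57--133 (1992).

\bibitem{M19} A.M. Maiocchi, {\em Freezing of the optical-branch energy in a diatomic FPU chain}, Commun. Math. Phys. 372, pp. 91--117 (2019).

\bibitem{N77} N.N. Nekhoroshev, {\em An exponential estimate of the time of stability of nearly-integrable Hamiltonian systems}, Russian Math. Surveys 32(6), pp. 1--65 (1977).

\bibitem{PS20} D.E. Pelinovsky and G. Schneider, {\em The monoatomic FPU system as a limit of a diatomic FPU system}, Appl. Math. Lett. 107, 106387 (2020).

\bibitem{P93} J. P\"oschel, {\em Nekhoroshev estimates for quasi-convex Hamiltonian systems}, Math. Z. 213, pp. 187--216 (1993).

\bibitem{V21} F. Verhulst, {\em High-low frequency interaction in alternating FPU $\alpha$-chains}, Int. J. Non-Linear Mech., doi 10.1016/j.ijnonlinmec.2021.103686 (2021).

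\bibitem{Y11} K. Yoshimura, {\em Existence and stability of discrete breathers in diatomic Fermi-Pasta-Ulam type lattices}, Nonlinearity 24, pp. 293--317 (2011).

\end{thebibliography}
\end{document}
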